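# Adaptive variational Bayes under localization: Risk bounds, regularization and exact minimax rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohn and Lin (2024) proved that the adaptive variational posterior contracts at an oracle rate determined by a global prior mass condition. We replace their theorem with nonasymptotic upper and lower bounds on the risk of the same procedure. The bounds are differences of two variational free energies, so any cost common to both cancels. The testing condition of Ohn and Lin suffices for these bounds, with the ordinary likelihood and arbitrary prior model probabilities. Under their remaining assumptions the new rate is never slower than theirs, and in general it can be strictly faster. Under a maximal inequality for the likelihood ratio, the variational approximation gap disappears from the bounds as well. We apply the result to mean-field inference in models that are affine in each parameter. This gives adaptive minimax rates, with no extra logarithmic factor, for sparse regression with an arbitrary design, low-rank tensors, stochastic block models and graphons. In one example the variational posterior has bounded risk while the posterior it approximates is inconsistent.

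## 1. Introduction

A Bayesian comparison of models depends only on ratios of marginal likelihoods. A cost paid by every competitor, such as a common Occam factor, has no effect on the outcome, and a sharp theory should not charge for it. For exact posteriors this is well understood. Conditions on ratios of prior masses (Ghosal, Ghosh and van der Vaart, 2000; Ghosal, Lember and van der Vaart, 2008) remove the logarithmic factors produced by a global prior mass condition. Priors that compensate for the Occam factor lead to exact adaptive rates (Gao, van der Vaart and Zhou, 2020).

The general theory of variational Bayes is less complete. Zhang and Gao (2020) bounded the risk of a variational posterior by the posterior rate plus the variational approximation gap, under a global prior mass condition in a Rényi divergence. Alquier and Ridgway (2020) treated fractional likelihoods. Ohn and Lin (2024) introduced the *adaptive variational posterior*, which averages the variational posteriors of individual models with weights given by their evidence lower bounds. Their main result, Theorem 3.4, states that the mass outside a ball of radius $A_n\epsilon_n$ vanishes for every $A_n\to\infty$. Here $n\epsilon_n^2$ must dominate the whole free energy of the best model. In addition, the number of models is restricted and complex models must receive exponentially small prior probability.

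Later work has relaxed parts of this framework. Khribch and Alquier (2024) used the localized priors of Catoni (2007) to remove a logarithmic factor; see also Zhang (2006). Their rate theorems concern fractional likelihoods and independent observations, and they pay for the divergence between the variational family and the localized prior. Nieman and Szabó (2025) obtained adaptive rates in Gaussian process regression under a condition on the variational gap. Ohn, Fan, Jun and Lin (2026) reduced the computational cost by early stopping, with global bounds that exclude the ordinary likelihood. Finer asymptotic results are available for particular singular models of fixed dimension (Bhattacharya et al., 2026; Pham, Le and Ho, 2026). We know of no general localized theorem for variational posteriors with the ordinary likelihood under a testing condition, and of no general rate theorem that avoids the variational gap.

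In this paper we show that the risk is governed by an *increment* of the variational free energy, rather than by its level. There are four contributions.

1. **A localized oracle inequality.** We bound the risk of the adaptive variational posterior for any prior model probabilities and any finite model space (Theorems 3.1 and 3.2). The contraction theorems of Ohn and Lin for nested and combinatorial model spaces follow, in the stronger form of risk bounds (Theorem 3.3).

2. **Gap-free and two-sided bounds.** Under a maximal inequality, only members of the variational family enter the bound. The risk is then bounded on both sides by the slope of the variational free energy, up to a complexity term (Corollary 3.4).

3. **Exact minimax adaptation.** We give one prior for a large class of possibly nonidentifiable models, under which mean-field inference satisfies an oracle inequality with no extra logarithm (Theorem 4.1).

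4. **Implicit regularization.** We compute the implicit variational Bayes penalty of Ohn and Lin exactly. We also exhibit a regularization effect of mean-field families that this penalty cannot detect (Section 5).

Section 2 describes the procedure, and Section 3 contains the general results. Sections 4 and 5 treat the application and implicit regularization. The longer proofs are in the appendices.

### 1.1. Notation

We write $[n]=\{1,\dots,n\}$ and $x_+=x\vee0$. For a vector $x$, $|x|$ is the Euclidean norm and $|x|_0$ is the number of nonzero entries. The integral of $g$ with respect to $Q$ is $Q[g]$, and $\mathrm{KL}(Q,\Pi)$ is the Kullback–Leibler divergence. The set of distributions on $\Theta$ is $\mathcal P(\Theta)$, and $\operatorname{co}\mathcal Q$ is the set of finite mixtures of members of $\mathcal Q$. The symbol $\lesssim$ denotes inequality up to a constant.

## 2. Adaptive variational Bayes and its free energy

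### 2.1. Statistical experiment and models

The sample size $n$ is fixed and mostly suppressed. We observe $Y\sim\mathsf P_\star$. A natural parameter $\lambda$ in a metric space $(\Lambda,d_n)$ has likelihood $\mathsf p(\lambda,Y)$, the density of a law $\mathsf P_\lambda$, and $\mathsf P_\star=\mathsf P_{\lambda^\star}$. Where stated, we also allow $\mathsf p$ to be a positive quasi-likelihood, in which case $\lambda^\star$ is simply the target of inference.

Let $\mathcal M$ be a finite model space. The parameter spaces $\Theta_m$, $m\in\mathcal M$, are disjoint with union $\Theta$, and $\mathsf T:\Theta\to\Lambda$ is the natural parametrization map. The truth need not lie in $\mathsf T(\Theta)$. Put

$$
r(\theta)=\frac{\mathsf p(\mathsf T(\theta),Y)}{\mathsf p(\lambda^\star,Y)},\qquad
\ell(\theta)=n\,d_n^2(\mathsf T(\theta),\lambda^\star),\qquad
K(\theta)=\mathsf P_\star[-\log r(\theta)].
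$$

For an ordinary likelihood, $K(\theta)=\mathrm{KL}(\mathsf P_\star,\mathsf P_{\mathsf T(\theta)})$.

### 2.2. Prior and variational posterior

The prior is $\Pi=\sum_m\alpha_m\Pi_m$ with $\Pi_m\in\mathcal P(\Theta_m)$. Given families $\mathcal Q_m\subset\mathcal P(\Theta_m)$, let $\mathcal Q$ consist of all mixtures $\sum_m\gamma_mQ_m$ with $Q_m\in\mathcal Q_m$. Up to a term free of $Q$, the negative evidence lower bound is

$$
\mathcal E(Q)=\mathrm{KL}(Q,\Pi)-Q[\log r],
$$

taken to be $+\infty$ when the divergence is infinite. Define $\mathcal E_m$ in the same way with $\Pi_m$ in place of $\Pi$.

Disjointness gives $\mathcal E(\sum_m\gamma_mQ_m)=\mathrm{KL}(\gamma,\alpha)+\sum_m\gamma_m\mathcal E_m(Q_m)$. Hence, as in Theorem 2.1 of Ohn and Lin (2024), $\mathcal E$ is minimized over $\mathcal Q$ by the adaptive variational posterior

$$
\widehat Q=\sum_m\widehat\gamma_m\widehat Q_m,\qquad
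\widehat Q_m\in\operatorname*{argmin}_{Q\in\mathcal Q_m}\mathcal E_m(Q),\qquad
\widehat\gamma_m\propto\alpha_me^{-\mathcal E_m(\widehat Q_m)}.
$$

Moreover, for every probability vector $\gamma$,

$$
\mathcal E\Big(\sum_m\gamma_m\widehat Q_m\Big)=\mathcal E(\widehat Q)+\mathrm{KL}(\gamma,\widehat\gamma). \tag{2.1}
$$

We assume that measurable minimizers exist; Remark 1 covers approximate ones. Models with $\widehat\gamma_m=0$ are omitted from sums.

### 2.3. Variational free energy

For $\mathcal R\subset\mathcal P(\Theta)$ and a measurable function $g$ that is bounded below, define

$$
\mathcal F_{\mathcal R}(g)=\inf_{Q\in\mathcal R}\big\{Q[g]+\mathrm{KL}(Q,\Pi)\big\}.
$$

The Donsker–Varadhan formula gives

$$
-\log\Pi[e^{-g}]\le\mathcal F_{\operatorname{co}\mathcal Q}(g)\le\mathcal F_{\mathcal Q}(g). \tag{2.2}
$$

Assumptions A2 and B3 of Ohn and Lin imply $\mathcal F_{\mathcal Q}(K)\lesssim n\epsilon_n^2$. This is the requirement that we remove.

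## 3. Concentration properties under localization

We do not derive a rate for the original posterior and then transfer it. Instead we bound $\mathcal E(Q)$ from below, simultaneously for all $Q\in\mathcal Q$.

### 3.1. A free energy inequality

Each alternative in the next assumption specifies a constant $b>0$, a bounded complexity function $D\ge0$ and a comparison class $\mathcal R$.

**Assumption L (Likelihood).** One of the following holds.

**(T)** *(Testing)* The likelihood is an ordinary one. There are a finite measurable partition $\{\Theta^v\}$ of $\Theta$, numbers $\zeta_v>0$ and constants $J_0,c_1>0$ with the following property. For every $v$ and every $\zeta>\zeta_v$, some test $\varphi$ satisfies

$$
\mathsf P_\star[\varphi]\ \vee\sup_{\theta\in\Theta^v:\ d_n(\mathsf T(\theta),\lambda^\star)\ge J_0\zeta}\mathsf P_{\mathsf T(\theta)}[1-\varphi]\le e^{-c_1n\zeta^2}.
$$

In this case choose any $w_v$ with $\sum_ve^{-w_v}\le1$ and any $0<b\le c_1/(2J_0^2)$. Set

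$$
D=J_0^2(n\zeta_v^2+w_v/c_1)\ \text{ on }\Theta^v,\qquad \mathcal R=\operatorname{co}\mathcal Q.
$$

**(M)** *(Maximal inequality)* A quasi-likelihood is allowed. There are $b>0$, a bounded measurable $D\ge0$ and an integrable random variable $W$ with $\mathsf P_\star[W]\le4$ such that, almost surely,

$$
\log r(\theta)+b\{\ell(\theta)-D(\theta)\}\le W\qquad\text{for all }\theta\in\Theta.
$$

In this case set $\mathcal R=\mathcal Q$.

When the cells $\Theta^v$ are the individual models, (T) is implied by Assumption A1 of Ohn and Lin. Condition (M) is of the kind used for sieve and penalized likelihood estimators (Wong and Shen, 1995; Barron, Birgé and Massart, 1999). Neither condition restricts the prior or the variational family.

**Theorem 3.1 (Free energy inequality).** *Suppose that Assumption L holds and $\mathcal F_{\mathcal Q}(K)<\infty$. Let $h=t\ell+h_0$, where $t\le b$ and $h_0$ is bounded and measurable. Then*

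$$
\mathsf P_\star\widehat Q[h]\ \le\ \mathsf P_\star\Big[\log\sum_m\widehat\gamma_me^{\widehat Q_m[h]}\Big]\ \le\ \mathcal F_{\mathcal Q}(K)-\mathcal F_{\mathcal R}(b\ell-bD-h)+4. \tag{3.1}
$$

The coefficient $t$ may be negative, so (3.1) also yields lower bounds.

**Remark 1.** Let $\widetilde Q\in\mathcal Q$ satisfy $\mathcal E(\widetilde Q)\le\inf_{\mathcal Q}\mathcal E+\delta$ for a random $\delta\ge0$. The proof shows that $\mathsf P_\star\widetilde Q[h]$ is at most the right side of (3.1) plus $\mathsf P_\star[\delta]$.

### 3.2. Adaptive contraction rates

Define the *localized oracle rate* $\bar\epsilon_n$ by

$$
n\bar\epsilon_n^2=\frac2b\Big\{\mathcal F_{\mathcal Q}(K)-\mathcal F_{\mathcal R}\Big(\frac b2\ell-\frac{3b}2D\Big)+4\Big\}. \tag{3.2}
$$

The following is our main result.

**Theorem 3.2 (Localized adaptive contraction rate).** *Suppose that Assumption L holds and $\mathcal F_{\mathcal Q}(K)<\infty$. Then*

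$$
\mathsf P_\star\widehat Q\big[d_n^2(\mathsf T(\theta),\lambda^\star)+D(\theta)/n\big]\le\bar\epsilon_n^2. \tag{3.3}
$$

*In particular, $\mathsf P_\star\widehat Q\big(d_n(\mathsf T(\theta),\lambda^\star)\ge A\bar\epsilon_n\big)\le A^{-2}$ whenever $A\bar\epsilon_n>0$. Conversely, for every $\beta>b$,*

$$
\mathsf P_\star\widehat Q[\ell]\ge\frac{\mathcal F_{\mathcal R}(\beta\ell-bD)-\mathcal F_{\mathcal Q}(K)-4}{\beta-b}. \tag{3.4}
$$

*Proof.* Apply Theorem 3.1 with $h=\frac b2(\ell+D)$ and with $h=(b-\beta)\ell$. The tail bound is Markov's inequality. ∎

The next theorem compares $\bar\epsilon_n$ with the rate of Ohn and Lin. Its hypotheses follow from their Assumptions A and B when the cells are the models. They follow from their Assumption D when the cells are the spaces $\Theta_{n,m,S}$ of a combinatorial model space.

**Theorem 3.3 (Comparison with the global rate).** *Assume (T). Suppose that $n\epsilon_n^2\ge1$ and $\mathcal F_{\mathcal Q}(K)\le c_2n\epsilon_n^2$. Suppose also that, for some $H_0>1$ and all $H>H_0$,*

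$$
\big|\{v:\zeta_v\le H\epsilon_n\}\big|\le e^{c_3nH^2\epsilon_n^2},\qquad
\sum_{v:\,\zeta_v\ge H\epsilon_n}\Pi(\Theta^v)\le e^{-c_4nH^2\epsilon_n^2}, \tag{3.5}
$$

*where $c_2,c_3,c_4>0$. Then $b$ and $(w_v)$ can be chosen so that $\bar\epsilon_n\le C\epsilon_n$, with $C$ depending only on $J_0,H_0,c_1,\dots,c_4$.*

Thus, under the assumptions of Theorem 3.4 or Theorem 5.1 of Ohn and Lin,

$$
\sup_{\lambda^\star\in\Lambda_n^\star}\mathsf P_{\lambda^\star}\widehat Q\big[d_n^2(\mathsf T(\theta),\lambda^\star)\big]\le C^2\epsilon_n^2,
$$

where $\Lambda_n^\star$ is their class of true parameters. This implies their contraction statements. Unlike the risk bound of Zhang and Gao (2020), it needs no condition on Rényi divergences.

The next example shows that the improvement in rate is strict, already under (T).

**Example 1 (Gaussian sequence model).** Let $Y_i\sim\mathrm N(\theta_i^\star,1/n)$ independently, with $\sum_ii^{2s}(\theta_i^\star)^2\le B^2$, and let $d_n$ be the $\ell^2$ distance. As in Appendix G of Ohn and Lin, take $\Theta_m=\mathbb R^m$, $\Pi_m=\mathrm N(0,1)^{\otimes m}$ and product Gaussian families. Let $\mathcal M=[n]$.

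For $t=n\zeta^2>m$, project $\sqrt n(Y-\theta^\star)$ onto $\mathbb R^m+\mathbb R\theta^\star$ and reject when the squared norm exceeds $8t$. Against $\{\ell\ge32t\}$, both errors are at most

$$
\Pr(\chi^2_{m+1}\ge8t)\le2^{(m+1)/2}e^{-2t}\le e^{-t}.
$$

So (T) holds with $w_m=m$, $D=64m$ and $b=1/64$. The choice $Q=\bigotimes_{i\le m}\mathrm N(\theta_i^\star,1/n)$ gives

$$
\mathcal F_{\mathcal Q}(K)\le\min_m\Big\{-\log\alpha_m+\frac m2\log n+\frac{1+B^2+nB^2m^{-2s}}2\Big\}.
$$

Since $\Pi_m[e^{-b\ell/2}]\le(1+bn)^{-m/2}$, (2.2) gives

$$
-\mathcal F_{\mathcal R}\Big(\frac b2\ell-\frac{3b}2D\Big)\le\log\sum_m\alpha_me^{4m}n^{-m/2}.
$$

For uniform $\alpha_m$ and large $n$ we obtain $\bar\epsilon_n\lesssim(\log n/n)^{s/(2s+1)}$. With uniform weights, Ohn and Lin lose a further factor $\sqrt{\log n}$ and use a variational family that depends on $B$. For $\alpha_m\propto n^{m/2}e^{-5m}$ we obtain the exact minimax rate $\bar\epsilon_n\lesssim n^{-s/(2s+1)}$.

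No choice of weights gives the exact rate in the global theory. Indeed, every $Q\in\mathcal P(\Theta_m)$ satisfies

$$
Q[K]+\mathrm{KL}(Q,\Pi_m)\ge\frac m2\log n+\frac n2\sum_{i>m}(\theta_i^\star)^2,
$$

and the worst case over the ball forces $\epsilon_n\gtrsim(\log n/n)^{s/(2s+1)}$. This example serves only to compare the two theorems. Exact rates in the sequence model were already known for rescaled priors (Zhang and Gao, 2020).

### 3.3. Sharpness

Under (M), the upper and lower bounds involve the same function.

**Corollary 3.4 (Risk as a slope).** *Assume (M) with a constant $D$, and let $K\le c\ell$ for some $c\ge b$. Suppose that the concave function $\Phi(\beta)=\mathcal F_{\mathcal Q}(\beta\ell)$ is finite, and let $\Phi'$ be its right derivative. Then*

$$
\frac12\Phi'(2c)-\frac{bD+4}{2c}\ \le\ \mathsf P_\star\widehat Q[\ell]\ \le\ \frac{2c}b\Phi'(b/2)+\frac{2(bD+4)}b.
$$

*Proof.* We have $\mathcal F_{\mathcal Q}(K)\le\Phi(c)$. Since $\Phi$ is concave and nondecreasing, $\Phi(2c)-\Phi(c)\ge c\Phi'(2c)$ and $\Phi(c)-\Phi(b/2)\le c\Phi'(b/2)$. Now use (3.4) with $\beta=2c$ and (3.1) with $h=b\ell/2$. ∎

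One might also hope to replace the diverging sequence $A_n$ by a fixed constant while keeping a vanishing tail mass. This is impossible, even in a conjugate model.

**Example 2 (A fixed multiple of the rate does not suffice).** Consider the single model $Y\sim\mathrm N(X\theta,I_n)$, with $\theta\in\mathbb R^p$, $p\le n$, $\theta^\star=0$ and $X^\top X=n(I_p+\mathbf 1\mathbf 1^\top)$. Take $\Pi=\mathrm N(0,I_p/n)$, the product Gaussian family and $\ell=|X\theta|^2$. The test of Example 1 and the identity $\Pi[K]=p$ verify the assumptions of Ohn and Lin with $n\epsilon_n^2=p$.

The variational variances are the reciprocals of the diagonal entries of the posterior precision, so they all equal $1/(3n)$. Thus $\sqrt n\,\mathbf 1^\top\theta$ is Gaussian with variance $p/3$ under $\widehat Q$. Since $\ell\ge n(\mathbf 1^\top\theta)^2$,

$$
\widehat Q(\ell\ge A^2n\epsilon_n^2)\ge\Pr(\chi_1^2\ge3A^2)\qquad\text{for all }n,\ p\text{ and }Y.
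$$

### 3.4. Model selection

Although the mass within a model can have a nonvanishing tail, the model weights concentrate exponentially.

**Corollary 3.5 (Selection).** *Under the assumptions of Theorem 3.2, with probability at least $1-\delta$,*

$$
\sum_m\widehat\gamma_m\,\mathbb 1\Big(\widehat Q_m[\ell+D]\ge n\bar\epsilon_n^2/\delta+x\Big)\le e^{-bx/2}\qquad\text{for all }x\ge0.
$$

*Proof.* For $h=\frac b2(\ell+D)$, the logarithm in (3.1) is nonnegative and has mean at most $bn\bar\epsilon_n^2/2$. Apply Markov's inequality first under $\mathsf P_\star$ and then under $\widehat\gamma$. ∎

Models that are too complex have a large $D$, and models that are too simple have a large $\ell$. The corollary therefore controls both overestimation and underestimation.

## 4. Application: Mean-field inference in multi-affine models

Suppose that $Y=f^\star+\xi\in\mathbb R^N$, where $\mathsf P_\star[e^{\langle u,\xi\rangle}]\le e^{|u|^2/2}$ for all $u$. We use $\mathsf p(f,Y)\propto e^{-|Y-f|^2/2}$, which is the ordinary likelihood when $\xi$ is standard Gaussian. The loss is $\ell=|\mathsf T(\theta)-f^\star|^2$.

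### 4.1. Models, prior and variational family

A map is *multi-affine of degree $k$* if it is a polynomial of total degree at most $k$ that is affine in each variable separately. Let $\mathcal Z_m$, $m\in\mathcal M$, be disjoint finite sets of discrete structures, and put

$$
\Theta_m=\bigcup_{z\in\mathcal Z_m}\{z\}\times\mathbb R^{J_z},\qquad \mathsf T(z,\vartheta)=T_z(\vartheta).
$$

Each $T_z:\mathbb R^{J_z}\to\mathbb R^N$ is multi-affine of degree $k\ge1$. We assume no identifiability or boundedness.

Fix numbers $w_z$ with $\sum_m\sum_{z\in\mathcal Z_m}e^{-w_z}\le1$, and hyperparameters $a,\tau>0$. Let $I_{z,j}(\vartheta)=|\partial_jT_z(\vartheta)|^2+\tau^{-2}$. The prior is

$$
\Pi(\{z\}\times d\vartheta)=\frac{e^{-a(J_z+w_z)}}{\Gamma}\prod_{j=1}^{J_z}\Big(\frac{I_{z,j}(\vartheta)}{2\pi}\Big)^{1/2}e^{-\vartheta_j^2/(2\tau^2)}\,d\vartheta. \tag{4.1}
$$

The normalizing constant $\Gamma$ is finite, and it is not needed to compute $\widehat Q$.

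Compensating the Occam factor through the prior is the idea of Gao, van der Vaart and Zhou (2020). They used a Gram determinant for exact posteriors in structured linear models. In (4.1) only the diagonal of the Fisher information appears, as in Jeffreys' independence prior, because the diagonal determines the entropy of a mean-field approximation.

**Assumption V (Variational family).** Under every $Q\in\mathcal Q_m$, the coordinates of $\vartheta$ are independent given $z$. Moreover, $\mathcal Q_m$ contains $\delta_z\otimes\bigotimes_j\mathrm N(\mu_j,\sigma_j^2)$ for all $z\in\mathcal Z_m$, $\mu\in\mathbb R^{J_z}$ and $\sigma_j>0$.

**Theorem 4.1 (Oracle inequality, multi-affine models).** *There is a constant $a_k$, depending only on $k$, with the following property. Under Assumption V, for all $a\ge a_k$, $\tau>0$ and $f^\star\in\mathbb R^N$,*

$$
\mathsf P_\star\widehat Q[\ell]\le\inf_{z,\ \mu\in\mathbb R^{J_z}}\Big\{4|T_z(\mu)-f^\star|^2+\frac{4|\mu|^2}{\tau^2}+16a(J_z+w_z+1)\Big\}. \tag{4.2}
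$$

The bound contains no logarithm of $N$, of $\tau$ or of the size of $T_z$. In particular, an arbitrarily diffuse prior costs nothing. In the corollaries below, $a\ge a_k$ is fixed and implicit constants may depend on it.

### 4.2. Sparse linear regression

Let $X$ be any $N\times p$ matrix, with columns $X_j$. Let $\mathcal M$ be the set of powers of two in $[p]$, including $1$. For $z=(m,S)$ with $S\subset[p]$, set

$$
T_z(\vartheta)=X_S\vartheta,\qquad w_z=|S|\log(p/m)+2m.
$$

Then $\sum_ze^{-w_z}=\sum_me^{-2m}(1+m/p)^p\le1$. Formula (4.1) becomes an ordinary spike-and-slab prior,

$$
\Pi_m=\bigotimes_{j=1}^p\big\{(1-\omega_{mj})\delta_0+\omega_{mj}\mathrm N(0,\tau^2)\big\},\qquad
\frac{\omega_{mj}}{1-\omega_{mj}}=\Big(\frac m{ep}\Big)^a\sqrt{1+\tau^2|X_j|^2},
$$

with $\alpha_m\propto e^{-2am}\prod_j(1-\omega_{mj})^{-1}$. We use the usual mean-field family $\bigotimes_j\{(1-\nu_j)\delta_0+\nu_j\mathrm N(\mu_j,\sigma_j^2)\}$ with $\nu_j\in[0,1]$. At most $1+\log_2p$ variational posteriors are needed.

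**Corollary 4.2 (Sparse regression).** *For every design and every $f^\star$,*

$$
\mathsf P_\star\widehat Q[\ell]\lesssim\inf_{\mu\in\mathbb R^p}\Big\{|X\mu-f^\star|^2+|\mu|_0\log\frac{ep}{|\mu|_0\vee1}+\frac{|\mu|^2}{\tau^2}+1\Big\}.
$$

*Proof.* If $\mu$ has support $S$ of size $s\ge1$, take $m\in(s/2,s]$ in (4.2). Then $J_z+w_z\le4s\log(ep/s)$. If $\mu=0$, take $z=(1,\emptyset)$. ∎

The order $s\log(ep/s)$ is minimax for prediction over regular designs (Raskutti, Wainwright and Yu, 2011). The variational results of Ray and Szabó (2022) and Huang, Zhang and Zhang (2026) have order $s\log p$ and use conditions on the design. Ohn and Lin note after their Theorem 5.1 that their theory does not recover the known results for this model.

### 4.3. Low-rank matrices and tensors

Let $k\ge2$, and let $\mathcal X:\mathbb R^{p_1\times\dots\times p_k}\to\mathbb R^N$ be any linear map. This covers denoising, completion and reduced-rank regression. For $m\in[m_{\max}]$, take $\mathcal Z_m=\{m\}$, $w_m=m$, the product Gaussian family and

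$$
T_m(\vartheta)=\mathcal X\Big(\sum_{i=1}^m\vartheta_i^{(1)}\otimes\dots\otimes\vartheta_i^{(k)}\Big).
$$

The next corollary is immediate from (4.2).

**Corollary 4.3 (Unknown rank).** *If $f^\star=T_m(\mu)$ for some $m\le m_{\max}$, then*

$$
\mathsf P_\star\widehat Q[\ell]\lesssim m(p_1+\dots+p_k)+|\mu|^2/\tau^2.
$$

No eigengap or incoherence condition is involved. For $m\le\min_ip_i$, the tensors of rank at most $m$ contain a linear space of dimension $m\max_ip_i$. For Gaussian denoising, the first term is therefore optimal up to a factor depending on $k$.

### 4.4. Stochastic block models and graphons

Let $Y_{ij}\sim\mathrm{Bernoulli}(f^\star_{ij})$ independently for $1\le j<i\le n$, so that $N=n(n-1)/2$. The noise condition holds by Hoeffding's lemma. For $m\in[n]$, let $z$ consist of $m$ and a label vector in $[m]^n$. Put $T_z(U)_{ij}=U_{z_iz_j}$ for a symmetric $m\times m$ matrix $U$.

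Here $k=1$ and $J_z=m(m+1)/2$. We take $w_z=n\log m+m$ and $\tau=1$. Each $I_{z,j}$ is one plus the number of node pairs in the corresponding block. The variational family consists of products of categorical laws for the labels and Gaussian laws for the free entries of $U$.

**Corollary 4.4 (Block models and smooth graphons).** *If $f^\star$ is a block model with $m^\star$ communities, then*

$$
\mathsf P_\star\widehat Q[\ell/N]\lesssim\frac{(m^\star)^2}{n^2}+\frac{\log m^\star}n.
$$

*If $f^\star_{ij}=f(x_i,x_j)$ for points $x_i\in[0,1]$ and a symmetric $f$ in a Hölder ball of smoothness $\beta>0$, then*

$$
\mathsf P_\star\widehat Q[\ell/N]\lesssim n^{-2\beta/(\beta+1)}+\frac{\log n}n,
$$

*uniformly over the ball and the points.*

*Proof.* If the entries of $\mu$ lie in $[0,1]$, the last two terms of (4.2) are $\lesssim m^2+n\log m$. This proves the first claim. By Lemma 2.1 of Gao, Lu and Zhou (2015), for every $m\in[n]$ there is a block model with $m$ communities such that $|T_z(\mu)-f^\star|^2/N\lesssim m^{-2(\beta\wedge1)}$. Take $m=\lceil n^{1/(1+(\beta\wedge1))}\rceil$. ∎

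Both rates are minimax (Gao, Lu and Zhou, 2015). In Appendix I of Ohn and Lin, which uses a uniform prior, the first term of each bound carries an extra factor $\log n$. Gaucher and Klopp (2021) proved minimax optimality in block models for a point estimator built from variational labels. Corollary 4.4 concerns the whole variational posterior and adapts to both $m^\star$ and $\beta$.

**Remark 2.** The exact rates of this section rely on the prior (4.1). Like the theory they extend, they concern global or nearly global minimizers, and they give no guarantee for a particular optimization algorithm. ReLU networks are not multi-affine, and we do not claim to remove the logarithmic factors from the deep learning rates of Ohn and Lin.

## 5. Regularization by the variational family

Ohn and Lin measure the regularization supplied by $\mathcal Q_m$ through the implicit variational Bayes (ivB) penalty

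$$
\Psi_m=\sup_{\widetilde\Pi\in\mathcal P(\Theta_m)}\ \inf_{Q\in\mathcal Q_m}\big\{\mathrm{KL}(Q,\Pi_m)-\mathrm{KL}(Q,\widetilde\Pi)\big\}.
$$

It turns out to be the free energy of the convex hull at $g=0$.

**Proposition 5.1 (Value of the ivB penalty).** *If $\mathrm{KL}(Q,\Pi_m)<\infty$ for all $Q\in\mathcal Q_m$, then*

$$
\Psi_m=\inf_{Q\in\operatorname{co}\mathcal Q_m}\mathrm{KL}(Q,\Pi_m).
$$

So $\Psi_m$ vanishes whenever mixtures from the family can approximate the prior. This is the case in Section 4.2, where $\Pi_m\in\mathcal Q_m$. Nevertheless, that family can regularize very strongly.

**Proposition 5.2 (The posterior fails and its approximation succeeds).** *In Section 4.2, let $X=(I_N,I_N)$, $f^\star=0$ and $\xi\sim\mathrm N(0,I_N)$. Then*

$$
\sup_{\tau>0}\mathsf P_\star\widehat Q[\ell]\le48a,\qquad\text{whereas}\qquad
\liminf_{\tau\to\infty}\mathsf P_\star\Pi[\ell\mid Y]\ge2N.
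$$

Zhang and Gao (2020) gave earlier examples in which a variational class improves on the posterior. Here the effect comes from the standard unconstrained mean-field family, and it is captured by the general theorem.

The next example shows that the distinction between (T) and (M) is necessary.

**Example 3 (The convex hull cannot be dropped under testing alone).** Let $Y\sim\mathrm N(\theta,I_{N+1})$, $\theta^\star=0$, $n=1$ and $\ell=|\theta|^2$. Take the single model $\Theta=\{0\}\cup\{Le_0+e_j:j\in[N]\}$, with the uniform prior and the family of point masses.

The test $\mathbb 1(Y_0>L/2)$ has errors at most $e^{-L^2/8}$. Using the zero test when the alternative is empty, we see that (T) holds with one cell, $\zeta_v=1$, $J_0^2=32$, $c_1=1$ and $w_v=0$. With $\mathcal Q$ in place of $\operatorname{co}\mathcal Q$, (3.2) would bound the risk by a constant free of $L$ and $N$.

However, $\widehat Q$ is the point mass at the maximum likelihood estimator. As $N\to\infty$,

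$$
\max_{\theta\ne0}\log r(\theta)=LY_0-\frac{L^2+1}2+\max_{j\in[N]}Y_j\to\infty
$$

in probability. Hence the risk tends to $L^2+1$, which is arbitrarily large.

## Appendix A. Proofs for Section 3

Throughout this appendix, $G=b(\ell-D)$. We use the Donsker–Varadhan inequality in the following form. If $\mathrm{KL}(Q,\nu)<\infty$ and $\nu[e^\phi]<\infty$, then $Q[\phi_+]<\infty$ and

$$
Q[\phi]\le\mathrm{KL}(Q,\nu)+\log\nu[e^\phi]. \tag{A.1}
$$

### A.1. From tests to a moment bound

Square roots of integrated likelihood ratios were used for posterior rates by Walker, Lijoi and Prünster (2007). We combine that device with tests. The resulting bound holds for every mixing distribution, not only for the prior.

**Lemma A.1.** *Under Assumption L, for every nonrandom $\nu\in\mathcal P(\Theta)$, the variable $W_\nu=\log\nu[re^G]$ has an integrable positive part, and $\mathsf P_\star[W_\nu]\le4$.*

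*Proof.* Under (M) we have $W_\nu\le W$. So assume (T), and put $u=c_1(\ell-D)/J_0^2$. By the choice of $b$, we have $G\le u_+/2$.

For an integer $j\ge1$, let $\varphi_{v,j}$ be the test for $\Theta^v$ at $n\zeta^2=n\zeta_v^2+(w_v+j)/c_1$. Its alternative is exactly $\Theta^v\cap\{u\ge j\}$, and both its errors are at most $e^{-w_v-j}$. Hence $\varphi_j=\max_v\varphi_{v,j}$ satisfies

$$
\mathsf P_\star[\varphi_j]\le e^{-j},\qquad \sup_{\theta:\,u(\theta)\ge j}\mathsf P_{\mathsf T(\theta)}[1-\varphi_j]\le e^{-j}.
$$

Let $B_0=\{u<1\}$, let $B_j=\{j\le u<j+1\}$ for $j\ge1$, and let $Z_j=\nu[r\mathbb 1_{B_j}]$. By Fubini's theorem, $\mathsf P_\star[Z_j]\le\nu(B_j)$. For $j\ge1$ we also have $\mathsf P_\star[Z_j(1-\varphi_j)]\le e^{-j}\nu(B_j)$. The Cauchy–Schwarz inequality gives

$$
\mathsf P_\star\big[\sqrt{Z_j}\big]\le\sqrt{\mathsf P_\star[Z_j]\,\mathsf P_\star[\varphi_j]}+\sqrt{\mathsf P_\star[Z_j(1-\varphi_j)]}\le2e^{-j/2}\sqrt{\nu(B_j)}.
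$$

The final bound also holds for $j=0$. Since $G\le(j+1)/2$ on $B_j$,

$$
\mathsf P_\star[e^{W_\nu/2}]\le2e^{1/4}\sum_{j\ge0}e^{-j/4}\sqrt{\nu(B_j)}\le\frac{2e^{1/4}}{\sqrt{1-e^{-1/2}}}<5.
$$

By Jensen's inequality, $\mathsf P_\star[W_\nu]\le2\log5<4$. ∎

### A.2. A localizing distribution

The next lemma is the generalized information projection of Topsøe (1979) and Csiszár (1984). We include its short proof.

**Lemma A.2.** *Let $\mathcal R$ be convex, let $g$ be bounded below, and suppose that $\mathcal F_{\mathcal R}(g)<\infty$. There is $\nu\in\mathcal P(\Theta)$ such that*

$$
\mathrm{KL}(Q,\nu)\le Q[g]+\mathrm{KL}(Q,\Pi)-\mathcal F_{\mathcal R}(g)\qquad\text{for all }Q\in\mathcal R.
$$

*Proof.* Write $H(Q)=Q[g]+\mathrm{KL}(Q,\Pi)$ and $F=\mathcal F_{\mathcal R}(g)$. For a finite mixture $\bar Q=\sum_is_iQ_i$ with each $H(Q_i)$ finite,

$$
\sum_is_iH(Q_i)=H(\bar Q)+\sum_is_i\mathrm{KL}(Q_i,\bar Q). \tag{A.2}
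$$

Choose $R_i\in\mathcal R$ with $H(R_i)\le F+i^{-2}$. Apply (A.2) to $(R_i+R_j)/2$. Pinsker's inequality then shows that $(R_i)$ is Cauchy in total variation. Let $\nu$ be its limit.

Now fix $Q\in\mathcal R$ with $H(Q)<\infty$, and put $\bar Q_i=(1-i^{-1})R_i+i^{-1}Q$. Since $H(\bar Q_i)\ge F$, (A.2) gives

$$
\mathrm{KL}(Q,\bar Q_i)\le H(Q)-F+i^{-1}.
$$

As $\bar Q_i\to\nu$ in total variation, lower semicontinuity of the divergence completes the proof. ∎

### A.3. Proof of Theorem 3.1

Put $g=G-h=(b-t)\ell-bD-h_0$, which is bounded below.

*Step 1: Finiteness.* By Lemma A.1, $W_\Pi<\infty$ almost surely. Since $G$ is bounded below, $\Pi[r]<\infty$ as well. By (A.1), $\mathcal E$ therefore takes values in $(-\infty,\infty]$. If $\mathcal E(Q)<\infty$, then $\log r$ is $Q$-integrable, and (A.1) with $\phi=\log r+G$ shows that $Q[\ell]<\infty$.

Fix a nonrandom $Q^*\in\mathcal Q$ with $Q^*[K]+\mathrm{KL}(Q^*,\Pi)<\infty$. The function $(\log r)_+$ is bounded by $r$ under (T), and by $W_++b\sup D$ under (M). So Fubini's theorem applies and gives

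$$
\mathsf P_\star[\mathcal E(Q^*)]=Q^*[K]+\mathrm{KL}(Q^*,\Pi). \tag{A.3}
$$

In particular, $\mathcal E(Q^*)<\infty$ almost surely. It follows that $Q^*[\ell]<\infty$ and $\mathcal F_{\mathcal R}(g)<\infty$.

*Step 2: A uniform bound.* We claim that there is a random variable $W'$, with integrable positive part and $\mathsf P_\star[W']\le4$, such that almost surely

$$
Q[h]\le\mathcal E(Q)-\mathcal F_{\mathcal R}(g)+W'\qquad\text{for all }Q\in\mathcal Q\text{ with }\mathcal E(Q)<\infty. \tag{A.4}
$$

Under (T), let $\nu$ be the nonrandom distribution of Lemma A.2, and set $W'=W_\nu$. By (A.1) and that lemma,

$$
Q[\log r+G]\le\mathrm{KL}(Q,\nu)+W'\le Q[g]+\mathrm{KL}(Q,\Pi)-\mathcal F_{\mathcal R}(g)+W'.
$$

Under (M), set $W'=W$. Then $Q[\log r+G]\le W'$, and $Q[g]+\mathrm{KL}(Q,\Pi)-\mathcal F_{\mathcal Q}(g)\ge0$ by definition. So the outer inequality of the last display holds again. In both cases, rearranging gives (A.4).

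*Step 3: Tilting the model weights.* Let $\gamma'_m\propto\widehat\gamma_me^{\widehat Q_m[h]}$, and let $Q'=\sum_m\gamma'_m\widehat Q_m\in\mathcal Q$. By (A.4) and (2.1),

$$
\log\sum_m\widehat\gamma_me^{\widehat Q_m[h]}=Q'[h]-\mathrm{KL}(\gamma',\widehat\gamma)\le\mathcal E(\widehat Q)-\mathcal F_{\mathcal R}(g)+W'.
$$

Now use $\mathcal E(\widehat Q)\le\mathcal E(Q^*)$, take expectations using (A.3), and take the infimum over $Q^*$. This proves the second inequality in (3.1). The first is Jensen's inequality. Applying (A.4) directly to $\widetilde Q$ proves Remark 1. ∎

### A.4. Proof of Theorem 3.3

Put $t_0=4H_0^2n\epsilon_n^2\ge1$ and $t_v=n\zeta_v^2\vee t_0$. Order the cells by increasing $\zeta_v$. By the first condition in (3.5), the rank $i_v$ of cell $v$ is at most $e^{c_3t_v}$. Thus $w_v=(2c_3+1)t_v$ satisfies

$$
\sum_ve^{-w_v}\le e^{-1}\sum_vi_v^{-2}<1.
$$

With this choice, $D\le C_1t_v$ on $\Theta^v$, where $C_1=J_0^2\{1+(2c_3+1)/c_1\}$. Take

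$$
b=\frac{c_1}{2J_0^2}\wedge\frac{c_4}{3C_1}.
$$

Regard $t_v$ as a function of $\theta$. The second condition in (3.5) gives $\Pi(t_v>x)\le e^{-c_4x}$ for $x\ge t_0$. Therefore

$$
\Pi[e^{3bD/2}]\le\Pi[e^{c_4t_v/2}]\le e^{c_4t_0/2}+\int_{t_0}^\infty\frac{c_4}2e^{-c_4x/2}\,dx\le2e^{c_4t_0/2}.
$$

By (2.2) and $\ell\ge0$,

$$
n\bar\epsilon_n^2\le\frac2b\big\{(c_2+2c_4H_0^2)n\epsilon_n^2+\log2+4\big\}.
$$

The result follows because $n\epsilon_n^2\ge1$. ∎

## Appendix B. Proofs for Section 4

In this setting, $\log r=\langle\xi,\mathsf T(\theta)-f^\star\rangle-\ell/2$ and $K=\ell/2$.

### B.1. The maximal inequality

We control the directions of a polynomial image through the VC dimension of the associated half-spaces. See Depersin (2020) for another use of this dimension, and Zhang and Kileel (2023) for direct covering bounds.

**Lemma B.1.** *There is $C_k>0$, depending only on $k$, such that (M) holds with $b=1/4$ and $bD=C_k(J_z+w_z+4)$.*

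*Proof.* Let $U_z$ be the set of unit vectors $u/|u|$ with $u=T_z(\vartheta)-f^\star\ne0$. Put $S_z=0\vee\sup_{u\in U_z}\langle\xi,u\rangle$. On $\{z\}\times\mathbb R^{J_z}$,

$$
\log r+\ell/4\le\sup_{x\ge0}(S_zx-x^2/4)=S_z^2.
$$

For each $y\in\mathbb R^N$, the function $\langle y,T_z(\vartheta)-f^\star\rangle$ is a polynomial of degree at most $k$ in $J_z$ variables. By Theorem 8.3 of Anthony and Bartlett (1999), the half-spaces $\{y:\langle y,u\rangle\ge0\}$, $u\in U_z$, have VC dimension at most $V_z=2(J_z+1)\log_2(12k)$.

Haussler (1995) showed that, under any probability measure, a $\delta$-separated family of sets with VC dimension $V$ has at most $e(V+1)(2e/\delta)^V$ members. Here distance is the measure of the symmetric difference. Under the standard Gaussian measure, the distance between two of our half-spaces is $\angle(u,u')/\pi\ge|u-u'|/\pi$. Hence the Euclidean $\delta$-entropy of $U_z$ is at most $CV_z\log(C/\delta)$ for $0<\delta\le2$, and its entropy integral is at most $C\sqrt{V_z}$.

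The process $\langle\xi,u\rangle$ has sub-Gaussian increments. Dudley's tail inequality (Vershynin, 2018, Theorem 8.1.6) bounds its oscillation over $U_z$ by $C(\sqrt{V_z}+\sqrt x)$, with probability at least $1-2e^{-x}$. At one fixed point of $U_z$, the process is at most $\sqrt{2x}$ with probability at least $1-e^{-x}$. Thus, for a suitable $C_k$,

$$
\mathsf P_\star\big(S_z^2>C_k(J_z+1+x)\big)\le3e^{-x},\qquad x\ge0.
$$

Let $M=\max_z(S_z^2/C_k-J_z-1-w_z)_+$. A union bound gives $\mathsf P_\star(M>x)\le3e^{-x}$, so $\mathsf P_\star[M]\le3$. Hence (M) holds with $W=C_k(M-3)$. ∎

### B.2. The free energy of a fixed structure

Fix $z$ and drop it from the notation. Let $R$ be a product distribution on $\mathbb R^J$ with a density, means $\mu_j$ and finite variances $\sigma_j^2$. Define

$$
H(R)=R\Big[\log\frac{dR}{d\vartheta}\Big]+\frac J2\log(2\pi)+\frac{R[|\vartheta|^2]}{2\tau^2}-\frac12\sum_jR[\log I_j].
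$$

**Lemma B.2.** *There is $\kappa_k>0$, depending only on $k$, such that the following hold.*

*(i) Every such $R$ satisfies $\frac18R[\ell]+H(R)\ge-\frac J2\log(4k)$.*

*(ii) For every $\mu\in\mathbb R^J$, some product Gaussian $R$ with mean $\mu$ satisfies*

$$
\frac12R[\ell]+H(R)\le\frac12|T(\mu)-f^\star|^2+\frac{|\mu|^2}{2\tau^2}+\frac{\kappa_kJ}2.
$$

*Proof.* Among laws with a given variance, the Gaussian has the largest entropy. Therefore

$$
H(R)\ge\sum_j\Big\{\frac{\mu_j^2+\sigma_j^2}{2\tau^2}-\frac12-\frac12R[\log(\sigma_j^2I_j)]\Big\}, \tag{B.1}
$$

with equality when $R$ is Gaussian.

Since $T$ is multi-affine, it can be written as

$$
T(\vartheta)=\sum_{|S|\le k}\psi_S\prod_{j\in S}(\vartheta_j-\mu_j),
$$

where the vectors $\psi_S$ depend on $R$ only through $\mu$. By independence, the products are orthogonal under $R$. Put $\sigma_S^2=\prod_{j\in S}\sigma_j^2$ and $V=\sum_{S\ne\emptyset}|\psi_S|^2\sigma_S^2$. Then

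$$
R[\ell]=|T(\mu)-f^\star|^2+V,\qquad
x_j:=\sigma_j^2R[I_j]=\sum_{S\ni j}|\psi_S|^2\sigma_S^2+\frac{\sigma_j^2}{\tau^2}.
$$

Each nonempty $S$ has between $1$ and $k$ elements, so

$$
V+\sum_j\frac{\sigma_j^2}{\tau^2}\ \le\ \sum_jx_j\ \le\ k\Big(V+\sum_j\frac{\sigma_j^2}{\tau^2}\Big). \tag{B.2}
$$

(i) By Jensen's inequality, $R[\log(\sigma_j^2I_j)]\le\log x_j$. Hence (B.1) and (B.2) give

$$
\frac18R[\ell]+H(R)\ge\sum_j\Big\{\frac{x_j}{8k}-\frac12-\frac12\log x_j\Big\}.
$$

Each summand is minimized at $x_j=4k$, where it equals $-\frac12\log(4k)$.

(ii) Consider $V+\sum_j(\sigma_j^2/\tau^2-\log\sigma_j^2)$ as a function of $(\log\sigma_j^2)_j\in\mathbb R^J$. It is smooth and tends to infinity at infinity, so it has a minimizer. Its $j$th partial derivative is $x_j-1$. Let $R$ be the product Gaussian with mean $\mu$ and the minimizing variances. Then $x_j=1$ for all $j$, and (B.2) gives

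$$
V+\sum_j\sigma_j^2/\tau^2\le J.
$$

Theorem 8 of Carbery and Wright (2001) gives an absolute constant $C$ with the following property. If $R$ is log-concave and $q$ is a polynomial of degree at most $d$ with $R[|q|]=1$, then $R(|q|\le s)\le Cd\,s^{1/d}$ for all $s>0$. Apply this to $q=\sigma_j^2I_j$ with $d=2k$. We obtain

$$
R[-\log(\sigma_j^2I_j)]\le\int_0^\infty2Ck\,e^{-x/(2k)}\,dx=4Ck^2=:\kappa_k.
$$

Substituting these two bounds into the equality case of (B.1) proves (ii). ∎

### B.3. Proof of Theorem 4.1

Set $a_k=\kappa_k+3C_k+2+\frac12\log(4k)$. Let $Q\in\mathcal Q$ have $\mathrm{KL}(Q,\Pi)<\infty$. Write $q_z$ for its marginal probabilities and $Q_z$ for its conditional laws.

When $q_z>0$, the law $Q_z$ is a product distribution with a density. It has finite second moments, by (A.1) with $\phi=|\vartheta|^2/(4\tau^2)$. From (4.1),

$$
\mathrm{KL}(Q,\Pi)=\log\Gamma+\sum_zq_z\big\{\log q_z+a(J_z+w_z)+H_z(Q_z)\big\}. \tag{B.3}
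$$

Take $b$ and $D$ from Lemma B.1. By Lemma B.2(i),

$$
\begin{aligned}
&Q\Big[\frac b2\ell-\frac{3b}2D\Big]+\mathrm{KL}(Q,\Pi)\\
&\quad\ge\log\Gamma-6C_k+\sum_zq_z\Big\{\log q_z+\Big(a-\frac32C_k\Big)(J_z+w_z)-\frac{J_z}2\log(4k)\Big\}\\
&\quad\ge\log\Gamma-6C_k+\sum_zq_z(\log q_z+w_z)\\
&\quad\ge\log\Gamma-6C_k.
\end{aligned}
$$

The second inequality uses $a\ge a_k$, and the third uses $\sum_ze^{-w_z}\le1$. This bounds the second free energy in (3.2) from below.

For the first free energy, fix $z$ and $\mu$, and let $R$ be as in Lemma B.2(ii). Then $\delta_z\otimes R\in\mathcal Q$ by Assumption V, and (B.3) gives

$$
\mathcal F_{\mathcal Q}(K)\le\log\Gamma+a(J_z+w_z)+\frac12|T_z(\mu)-f^\star|^2+\frac{|\mu|^2}{2\tau^2}+\frac{\kappa_kJ_z}2.
$$

The term $\log\Gamma$ cancels in (3.2). Since $2/b=8$, Theorem 3.2 yields

$$
\mathsf P_\star\widehat Q[\ell]\le4|T_z(\mu)-f^\star|^2+\frac{4|\mu|^2}{\tau^2}+8a(J_z+w_z)+4\kappa_kJ_z+48C_k+32.
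$$

For $a\ge a_k$, this is at most the expression in (4.2). ∎

## Appendix C. Proofs for Section 5

### C.1. Proof of Proposition 5.1

Let $F=\inf_{Q\in\operatorname{co}\mathcal Q_m}\mathrm{KL}(Q,\Pi_m)$. Apply Lemma A.2 on $\Theta_m$ with $g=0$. It gives $\nu$ such that $\mathrm{KL}(Q,\Pi_m)-\mathrm{KL}(Q,\nu)\ge F$ for all $Q\in\mathcal Q_m$. Hence $\Psi_m\ge F$.

For the reverse inequality, fix $\widetilde\Pi$. We may assume that $\mathrm{KL}(Q,\widetilde\Pi)<\infty$ on $\mathcal Q_m$, since otherwise the inner infimum is $-\infty$. For a finite mixture $\bar Q=\sum_is_iQ_i$ from $\mathcal Q_m$, two applications of (A.2) give

$$
\sum_is_i\big\{\mathrm{KL}(Q_i,\Pi_m)-\mathrm{KL}(Q_i,\widetilde\Pi)\big\}=\mathrm{KL}(\bar Q,\Pi_m)-\mathrm{KL}(\bar Q,\widetilde\Pi)\le\mathrm{KL}(\bar Q,\Pi_m).
$$

So the inner infimum is at most $F$ for every $\widetilde\Pi$. ∎

### C.2. Proof of Proposition 5.2

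The first claim is (4.2) with $z=(1,\emptyset)$, for which $J_z=0$ and $w_z=2$.

For the second, fix $Y$ and $m$. The posterior in model $m$ factorizes over the $N$ pairs of identical columns. Let $o=(m/(ep))^a\sqrt{1+\tau^2}$, and let $\phi_v$ be the $\mathrm N(0,v)$ density. In pair $i$, the posterior probabilities of zero, one and two active coefficients are proportional to

$$
\phi_1(Y_i),\qquad 2o\,\phi_{1+\tau^2}(Y_i),\qquad o^2\phi_{1+2\tau^2}(Y_i).
$$

As $\tau\to\infty$, the first two remain bounded and the third diverges. Given two active coefficients, their sum has posterior law $\mathrm N(\rho Y_i,\rho)$, where $\rho=2\tau^2/(1+2\tau^2)\to1$. Hence

$$
\liminf_{\tau\to\infty}\Pi_m[\ell\mid Y]\ge|Y|^2+N.
$$

Since $\mathcal M$ is finite, the same bound holds for the mixture $\Pi[\ell\mid Y]$. Fatou's lemma and $\mathsf P_\star[|Y|^2]=N$ complete the proof. ∎
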